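\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{examples}{Examples}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zs}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\hrk}{hrk}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Arbitrary torus actions on moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an $(n-1)$-dimensional simplicial complex on $m$ vertices.
Ustinovsky, and independently Cao and L\"u, verified Halperin's toral
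rank conjecture for the actions on the moment-angle complex $\Zs_K$
of subtori of the coordinate torus. The largest subtorus acting almost
freely has rank $m-n$. Here we study arbitrary actions, on any finite
complex rationally equivalent to $\Zs_K$. We show that an almost free
action of rank greater than $m-n$ forces an inequality between the
number of top-dimensional simplices of $K$ and the cohomology rank of
$\Zs_K$. It follows that the toral rank is exactly $m-n$, and that the
conjecture holds for all actions, for almost every simplicial wedge of
any $K$ and for every complex obtained from $K$ by at least $4m$
doublings. Some hypothesis is necessary: the rational toral rank can
be arbitrarily large when $m-n=1$, and $m-O(\log m)$ doublings may not
be enough to reduce it to $m-n$.\footnote{These results fall short of
Halperin's conjecture. We do not settle it in general, nor for
arbitrary actions on every moment-angle complex.}
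\end{abstract}

\section{Wedges and iterated doubles}

We begin with the operations on simplicial complexes that will be
used, and with the invariants they preserve. Cohomology is taken with
rational coefficients, $P_X(t)=\sum_k\dim H^k(X)\,t^k$ is the
Poincar\'e polynomial of $X$, and $\hrk X=P_X(1)$.

Let $K$ be a simplicial complex of dimension $n-1\ge0$ on the set
$[m]$. We call $c(K)=m-n$ its \emph{codimension} and write $f(K)$ for
the number of its $(n-1)$-dimensional simplices. The
\emph{moment-angle complex} is
$$\Zs_K=(D^2,S^1)^K=\bigl\{z\in(D^2)^m:\ \{v:|z_v|<1\}\in K\bigr\}.$$
Let $\beta_{i,d}$ be the graded Betti numbers of the Stanley--Reisner
ring $\Q[K]$ over the polynomial ring in $m$ variables of degree one.
They vanish unless $0\le i\le d\le m$. We denote by $p(K)$ the
projective dimension of $\Q[K]$, that is, the largest $i$ for which
some $\beta_{i,d}$ is nonzero. Two standard formulas
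(see \cite[Chapters 3, 4]{BP}) will be needed:
\begin{align}
P_{\Zs_K}(t)&=\sum_{i,d}\beta_{i,d}\,t^{2d-i},\label{poincare}\\
\sum_{i,d}(-1)^i\beta_{i,d}\,q^d&=(1-q)^{c(K)}h(q),\qquad
\deg h\le n,\quad h(1)=f(K).\label{hilbert}
\end{align}
By Hochster's formula $\hrk\Zs_K$ is the sum of the reduced Betti
numbers of all full subcomplexes $K_\omega$, $\omega\subset[m]$. In
particular $\hrk\Zs_K\le\sum_\omega2^{|\omega|}=3^m$.

The next construction was introduced into toric topology by Bahri,
Bendersky, Cohen and Gitler \cite{BBCG}.

\begin{definition}
Let $J=(j_1,\dots,j_m)$ be a tuple of positive integers, and put
$|J|=\sum j_v$. Replace each $v\in[m]$ by $j_v$ copies. A set $\tau$
of copies is a simplex of the \emph{wedge} $K(J)$ if the set of those
$v$ all of whose copies lie in $\tau$ is a simplex of $K$.
\end{definition}

\begin{examples}\
\begin{itemize}
\item $K(2,\dots,2)$ is the double $L(K)$ of \cite{U}, and the
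iterated double $L^j(K)$ is $K(2^j,\dots,2^j)$.
\item If $K$ is dual to the boundary of a simple polytope, then so is
$K(J)$, and $\Zs_{K(J)}$ is a closed manifold \cite{BBCG}.
\end{itemize}
\end{examples}

\begin{lemma}\label{wedge}
The numbers $c$, $p$ and $\hrk\Zs$ are the same for $K(J)$ as for $K$,
and
$$f(K(J))=\sum_{\sigma\in K,\ |\sigma|=n}\ \prod_{v\notin\sigma}j_v.$$
Moreover $\Zs_{L^j(K)}\cong(D^{2N},S^{2N-1})^K$, where $N=2^j$.
\end{lemma}

\begin{proof}
To obtain a simplex of $K(J)$ of the largest size, choose
$\sigma\in K$ with $|\sigma|=n$ and omit exactly one copy of each
$v\notin\sigma$. This gives the claims about $c$ and $f$. The
Stanley--Reisner ideal of $K(J)$ is the extension of that of $K$ under
the homomorphism which sends each variable to the product of its
copies. This homomorphism is flat and carries a minimal resolution to
a minimal resolution, so it preserves $\sum_d\beta_{i,d}$ for each
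$i$. Finally, a point of the ball $(D^2)^N\cong D^{2N}$ is interior
exactly when all its coordinates are interior.
\end{proof}

\begin{example}
Let $K_{r,s}$ be the complex on the disjoint union
$\{v\}\sqcup U\sqcup W$, where $|U|=s$ and $|W|=r$, whose minimal
missing simplices are the triples $\{v,u,w\}$ with $u\in U$, $w\in W$.
It has codimension one. A point belongs to $\Zs_{K_{r,s}}$ exactly
when, in at least one of the three groups, all its coordinates lie on
the boundary. So $\Zs_{K_{r,s}}$ is homotopy equivalent to the join
$S^1*T^s*T^r$. In the same way,
\begin{equation}\label{join}
\Zs_{L^j(K_{r,s})}\simeq S^\nu*(S^\nu)^s*(S^\nu)^r,
\qquad\nu=2^{j+1}-1.
\end{equation}
\end{example}

\section{Toral rank}

A continuous torus action is \emph{almost free} if all its isotropy
groups are finite. For a finite $CW$-complex $X$, let $\trk X$ be the
maximal rank of a torus acting almost freely on $X$.

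\begin{conjecture}[Halperin \cite{H}]
$\hrk X\ge2^{\trk X}$.
\end{conjecture}

The left side depends only on the rational homotopy type. It is
therefore natural to consider, for simply connected $X$, the
\emph{rational toral rank} $\trk_0X$, the maximum of $\trk X'$ over
simply connected finite complexes $X'$ rationally equivalent to $X$.

The conjecture is known for actions with formal orbit space, as a
consequence of Walker's theorem \cite{W}; see \cite{AZ}. Its analogue
for the groups $(\mathbb Z/2)^r$ and mod $2$ coefficients was proved
by VandeBogert \cite{V}. For moment-angle complexes we have the
following result.

\begin{theorem}[Ustinovsky \cite{U}, Cao and L\"u \cite{CL}]\label{known}
The maximal rank of a subtorus of $T^m$ acting almost freely on
$\Zs_K$ is $m-n$, and $\hrk\Zs_K\ge2^{m-n}$.
\end{theorem}

Thus $m-n\le\trk\Zs_K\le\trk_0\Zs_K$. The extension of this theorem to
simplicial posets \cite{LP} also concerns subtori of $T^m$ only. Our
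main result restricts all other actions.

\begin{theorem}\label{main}
Let $K$ be a simplicial complex on $[m]$ of codimension $c$, and let
$X$ be a finite complex with the same rational Betti numbers as
$\Zs_K$. If $\trk X>c$, then for every integer $a\ge1$
\begin{equation}\label{inequality}
a\,f(K)\le\Bigl(1+\frac{p(K)}2\Bigr)\binom{m+a+c}{c}\hrk\Zs_K.
\end{equation}
Consequently, if \eqref{inequality} fails for some $a$, then
$\trk\Zs_K=\trk_0\Zs_K=c$, and the toral rank conjecture holds for
every such $X$.
\end{theorem}

The model for the proof is the system of Herzog--K\"uhl equations
\cite{HK}. These say that for a graded module of finite length in $r$
variables the left side of \eqref{hilbert} is divisible by $(1-q)^r$.
Related numerical properties of resolutions were applied to torus
actions by Zoller \cite{Z}. An arbitrary action need not respect the
bigrading in \eqref{poincare}, and then the equations can fail. We
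show that they still hold up to an error of lower order. The starting
point is a Morse-type inequality, valid for any almost free action.

\begin{lemma}\label{morse}
Let $T=T^r$, $r\ge1$, act almost freely on a finite complex $X$ whose
Betti numbers $b_k$ vanish for $k>2m$. Let $b_{\rm ev}$ be the sum of
the $b_k$ with $k$ even, and put
$$\Phi(x)=\sum_k(-1)^kb_k\binom{x-\lceil k/2\rceil+r}{r}.$$
There is a constant $\chi$ such that for all integers $x\ge m$
$$0\le\Phi(x)-\chi\le b_{\rm ev}\binom{x+r-1}{r-1}.$$
\end{lemma}

\begin{proof}
Let $X_T=ET\times_TX$. As the action is almost free, $H^*(X_T)$ is
finite-dimensional \cite[\S4.1]{AP}. Let $e$ be its top degree. In the
spectral sequence of the principal bundle $ET\times X\to X_T$ the
corner term $H^e(X_T)\otimes H^r(T)$ survives. Hence $e+r\le2m$. Let
$\chi$ be the Euler characteristic of $H^*(X_T)$.

Now consider the spectral sequence of the fibration $X\to X_T\to BT$.
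It starts from $E_2=\Q[t_1,\dots,t_r]\otimes H^*(X)$, where
$\deg t_i=2$. Write $E_2^l$ for the part of total degree $l$, and
$\rho_l$ for the sum, over all pages, of the ranks of the
differentials leaving total degree $l$. Then
$$\dim E_2^l=\dim H^l(X_T)+\rho_l+\rho_{l-1}.$$
Take the alternating sum over $l\le2x$. A class of degree $k$ in
$H^*(X)$ contributes $(-1)^k$ to the left side for each monomial in
$t_1,\dots,t_r$ with at most $x-\lceil k/2\rceil$ factors. So the left
side gives $\Phi(x)$. The right side gives $\chi+\rho_{2x}$, because
$2x\ge e$. It remains to note that
$$0\le\rho_{2x}\le\dim E_2^{2x}\le b_{\rm ev}\binom{x+r-1}{r-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a subtorus, we may assume that a torus of rank $r=c+1$ acts
almost freely on $X$. By \eqref{poincare}, Lemma \ref{morse} applies,
and for $x\ge m$
$$\Phi(x)=\sum_{i,d}(-1)^i\beta_{i,d}
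\binom{x-d+\lfloor i/2\rfloor+r}{r}.$$
We compare this with
$$\Phi_0(x)=\sum_{i,d}(-1)^i\beta_{i,d}\binom{x-d+r}{r}.$$
By \eqref{hilbert}, $\Phi_0(x)$ is the coefficient of $q^x$ in the
series
$$\frac{(1-q)^ch(q)}{(1-q)^{r+1}}=\frac{h(q)}{(1-q)^2}.$$
For $x\ge m$ this coefficient is a linear function of $x$ with slope
$h(1)=f(K)$. Therefore
\begin{equation}\label{slope}
\Phi_0(m+a)-\Phi_0(m)=a\,f(K).
\end{equation}

On the other hand, Pascal's rule gives
$$\Phi(x)-\Phi_0(x)=\sum_{i,d}(-1)^i\beta_{i,d}
\sum_{l=1}^{\lfloor i/2\rfloor}\binom{x-d+l+c}{c}.$$
Put $p=p(K)$, $B(x)=\binom{x+c}{c}$ and
$b_{\rm odd}=\hrk X-b_{\rm ev}$. Since $l\le i\le d$ and $i\le p$,
each inner sum lies between $0$ and $\frac p2B(x)$. The numbers
$\beta_{i,d}$ with $i$ even add up to $b_{\rm ev}$, and those with $i$
odd add up to $b_{\rm odd}$. Together with Lemma \ref{morse} this
yields
$$-\frac p2\,b_{\rm ev}B(x)\le\Phi_0(x)-\chi\le
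\Bigl(b_{\rm ev}+\frac p2\,b_{\rm odd}\Bigr)B(x).$$
Use the upper bound at $x=m+a$ and the lower bound at $x=m$. As $B$ is
nondecreasing, \eqref{slope} gives
$$a\,f(K)\le\Bigl(b_{\rm ev}+\frac p2\hrk X\Bigr)B(m+a),$$
which implies \eqref{inequality}. The last assertion of the theorem
follows from Theorem~\ref{known}.
\end{proof}

Taking wedges increases $f$ and keeps $c$, $p$ and the cohomology rank
fixed. This makes the theorem applicable to wedges of every complex.

\begin{corollary}\label{generic}
Let $K$ be any simplicial complex on $[m]$ of codimension
$c=m-n\ge1$.
\begin{enumerate}
\item[\rm(a)] If $j\ge4m$, then
$\trk\Zs_{L^j(K)}=\trk_0\Zs_{L^j(K)}=m-n$.
\item[\rm(b)] The equalities $\trk\Zs_{K(J)}=\trk_0\Zs_{K(J)}=m-n$
hold for all $J\in\{1,\dots,H\}^m$ outside a set of proportion
$O(H^{-1/c})$, where the constant depends only on $K$.
\end{enumerate}
In these cases the toral rank conjecture holds for arbitrary actions
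on any finite complex with the Betti numbers of the given moment-angle
complex.
\end{corollary}

\begin{proof}
It is enough to show that \eqref{inequality} fails for the complex in
question. We use Lemma \ref{wedge} and the bounds $p(K)\le m$,
$\hrk\Zs_K\le3^m$.

(a) Put $N=2^j$. The complex $L^j(K)$ has $mN$ vertices, and
$f(L^j(K))\ge N^c$. Take $a=N$. Since $c\le m-1$,
$$\binom{(m+1)N+c}{c}=\prod_{l=1}^c\frac{(m+1)N+l}{l}
\le N^c\binom{m+1+c}{c}\le N^c\,2^{2m-1}.$$
So \eqref{inequality} would give $N\le\frac{m+2}4\,12^m<16^m$, that
is, $j<4m$.

(b) Take $a=|J|$. As $\binom{2|J|+c}{c}\le(3|J|)^c$ and $|J|\le mH$,
the inequality \eqref{inequality} for $K(J)$ implies
$$(\min_vj_v)^c\le f(K(J))\le\Bigl(1+\frac m2\Bigr)3^{m+c}(mH)^{c-1}.$$
Thus some entry of $J$ is $O(H^{1-1/c})$. Such tuples make up a
proportion $O(H^{-1/c})$ of $\{1,\dots,H\}^m$.
\end{proof}

\begin{remark}
Okutan and Yal\c{c}\i n \cite{OY} found a similar effect for finite
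groups. They proved the rank conjecture for products of spheres whose
dimensions are large compared with their differences.
\end{remark}

For moment-angle manifolds of codimension three no wedges are needed.
In this case the Betti numbers determine the ranks of the equivariant
differential, and one of these ranks is very small.

\begin{theorem}\label{three}
If $K$ is a triangulated $(n-1)$-sphere with $n+3$ vertices, then
$\trk\Zs_K=\trk_0\Zs_K=3$.
\end{theorem}

\begin{proof}
The ring $\Q[K]$ is Gorenstein of codimension three, so its total
Betti numbers are $1,g,g,1$ for some $g$. By \eqref{hilbert} we have
$\sum(-1)^id\,\beta_{i,d}=0$. Hence \eqref{poincare} gives, for
$P=P_{\Zs_K}$,
$$P'(-1)=\sum_{i,d}(-1)^i\,i\,\beta_{i,d}=g-3.$$

Suppose that $T=T^4$ acts almost freely on a finite complex $X$ with
$P_X=P$, and let $S=H^*(BT)$. The minimal Hirsch--Brown model
\cite{AP} is the module $F=S\otimes H^*(X)$ with an $S$-linear
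differential $\delta$ of degree one, such that
$\delta F\subset S^{>0}F$ and $H(F)=H^*(X_T)$. For degree reasons
$\delta(1)=0$. Both $F^{\rm ev}$ and $F^{\rm odd}$ have rank $g+1$.
Let $\rho_{\rm ev}$ and $\rho_{\rm odd}$ be the ranks of $\delta$ on
them. Since $H(F)$ has finite length,
$\rho_{\rm ev}+\rho_{\rm odd}=g+1$.

Let $Q_{\rm ev}$ and $Q_{\rm odd}$ be the Hilbert series of the even
and odd parts of $F/\ker\delta$, multiplied by $(1-t^2)^4$. The first
is an even polynomial with $Q_{\rm ev}(1)=\rho_{\rm ev}$. The second
is an odd polynomial with $Q_{\rm odd}(1)=\rho_{\rm odd}$. Counting
dimensions in $F$, we get
$$P(t)=(1-t^2)^4P_{X_T}(t)+(1+t)\bigl(Q_{\rm ev}(t)+Q_{\rm odd}(t)\bigr).$$
So $\rho_{\rm ev}-\rho_{\rm odd}=P'(-1)=g-3$, and $\rho_{\rm odd}=2$.

The module $Z$ of even cycles is therefore reflexive of rank two. It
contains $S\cdot1$, which is a direct summand of $F^{\rm ev}$ and
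hence of $Z$. The complementary summand is reflexive of rank one, so
$Z$ is free. We obtain a complex of free modules
$$0\to Z\to F^{\rm ev}\to F^{\rm odd}\to Z\to0$$
of length three whose homology $H^*(X_T)$ has finite length. By the
acyclicity lemma it is a resolution of the nonzero module
$H^{\rm ev}(X_T)$. But this module has projective dimension four by
the Auslander--Buchsbaum formula (see \cite[Chapter 1]{BH} for both
facts). This contradiction and Theorem \ref{known} complete the proof.
\end{proof}

\section{Actions of rank greater than $m-n$}

We now show that the equality $\trk_0\Zs_K=m-n$ is false in general,
and that the number of doublings in Corollary \ref{generic} has the
right order of growth.

\begin{theorem}\label{exotic}\
\begin{enumerate}
\item[\rm(a)] For every $r\ge1$ there is a complex $K$ on $m=3r+2$
vertices with $m-n=1$ and $\trk_0\Zs_K\ge r$.
\item[\rm(b)] For every $m\ge25$ with $m\equiv1\pmod4$ there is a
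complex $K$ on $m$ vertices with $m-n=1$ such that
$\trk_0\Zs_{L^j(K)}\ge2$ whenever $0\le j\le m-7-\log_2m$.
\end{enumerate}
\end{theorem}

The proof reduces to an identity between polynomials. Let
$S=\Q[t_1,\dots,t_r]$ with $\deg t_i=2$. For a graded $S$-module $M$
of finite length put
$$\Pi_M(t)=\sum_{i,k}\dim\Tor_i^S(M,\Q)_k\;t^{k-i}.$$
This polynomial is additive in $M$, and shifting $M$ up by $l$ degrees
multiplies it by $t^l$.

\begin{lemma}\label{realise}
Let $\nu=2^{j+1}-1$ and $x=t^\nu$. Let $A\ne0$ be a finite-dimensional
graded quotient of $S$, and let $M$ be a finite-dimensional graded
$A$-module concentrated in degrees $\ge2$. If
\begin{equation}\label{target}
\Pi_A(t)+\Pi_M(t)=1+tx\bigl((1+x)^s-1\bigr),
\end{equation}
then $\trk_0\Zs_{L^j(K_{r,s})}\ge r$.
\end{lemma}

\begin{proof}
We use the standard realisation of algebraic models by torus bundles,
as in \cite{H}; see \cite{FHT} for the rational homotopy theory. Make
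$A\oplus M$ a graded commutative algebra with $M\cdot M=0$. It is the
cohomology algebra of a formal simply connected finite polyhedron $B$.
Let $Y\to B$ be a principal $T^r$-bundle whose rational Chern classes
are the images of $\lambda t_1,\dots,\lambda t_r$, for a suitable
integer $\lambda\ne0$. The Koszul complex of $A\oplus M$ on these
elements is a model for $Y$. So $P_Y$ is the left side of
\eqref{target}. The right side is the Poincar\'e polynomial of
$S^\nu*(S^\nu)^s$.

The torus $T^r$ acts freely on $Y$ and on $(S^\nu)^r$, and hence on
the join $X=Y*(S^\nu)^r$. By \eqref{join}, the spaces $X$ and
$\Zs_{L^j(K_{r,s})}$ have the same Betti numbers. Both are simply
connected and homotopy equivalent to suspensions, so both are
rationally wedges of spheres. They are therefore rationally
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
In this proof the \emph{weight} of a homogeneous element is half its
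degree, so that each $t_i$ has weight one.

(a) Take $K=K_{r,2r+1}$, $j=0$ and $A=S/(t_1,\dots,t_r)^3$. For
$i\ge1$ the space $\Tor_i^S(A,\Q)$ is concentrated in weight $i+2$.
Its dimension $\gamma_i$ is determined by the Hilbert series of $A$:
$$1+\sum_{i\ge1}(-1)^i\gamma_iq^{i+2}
=(1-q)^r\Bigl(1+rq+\tbinom{r+1}2q^2\Bigr).$$
Substituting $q=-t$, we find
$$\Pi_A(t)=1+\sum_{i\ge1}\gamma_it^{i+4}
=1+t^2\Bigl((1+t)^r\bigl(1-rt+\tbinom{r+1}2t^2\bigr)-1\Bigr).$$
The difference between $1+t^2\bigl((1+t)^{2r+1}-1\bigr)$ and
$\Pi_A(t)$ is thus $(1+t)^rQ(t)$, where
$$Q(t)=(2r+1)t^3+\sum_{k=3}^{r+1}\binom{r+1}kt^{k+2}.$$
Let $M$ be a graded vector space with Poincar\'e polynomial $Q$, on
which all $t_i$ act as zero. Then $\Pi_M=(1+t)^rQ$, and Lemma
\ref{realise} applies.

(b) Write $m=2k+5$, so that $k\ge10$ is even, and take $K=K_{2,2k+2}$.
Put $N=2^j$, $x=t^{2N-1}$ and $b=3N-1$. The assumption on $j$ gives
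\begin{equation}\label{room}
\binom{2k}{k-1}=\binom{2k}{k+1}\ge\frac k{k+1}\cdot\frac{4^k}{2k+1}
\ge\frac{2^{m-5}}{m-1}\ge3N.
\end{equation}
In $S=\Q[t_1,t_2]$ write $I_e=(t_1^e,t_2^e)$. The ideal $I_e^{\,l}$
has $l+1$ generators of weight $le$, and its syzygy module is free on
$l$ generators of weight $(l+1)e$. For $A=S/I_b^{\,2}$ and $C=S/I_N$
this gives
$$\Pi_A=1+t(3x^6+2x^9),\qquad\Pi_C=(1+x)^2.$$

We need one more module, of the kind used by Boij and S\"oderberg
\cite{BS} to construct pure resolutions in two variables. The ideal
$I_N^{\,b-1}$ contains every monomial of weight $Nb$, so it contains
$I_b^{\,N}$. Let $E$ be the quotient $I_N^{\,b-1}/I_b^{\,N}$, shifted
so that its generators have degree zero. The mapping cone of the
resolutions of the two ideals is a resolution of $E$. Its terms have
ranks $3N-1$, $4N-1$, $N$ and are generated in weights $0$, $N$,
$4N-1$ respectively. The weights increase strictly, so the resolution
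is minimal, and
$$\Pi_E=(3N-1)+(4N-1)x+Nx^4.$$
The top weight of $E$ is $4N-3$, and that of $C$ is $2N-2$. Since
$I_b^{\,2}$ is generated in weight $6N-2$, both $E$ and $C$ are
$A$-modules.

As $k$ is even, multiplying out shows that
\begin{equation}\label{identity}
x+3x^6+2x^9+x^k\Pi_E=(1+x)^2G(x),
\end{equation}
where
\begin{align*}
G(x)={}&x-2x^2+3x^3-4x^4+5x^5-3x^6+x^7\\
&+\sum_{l=8}^{k-1}(-x)^l+Nx^k(3-2x+x^2).
\end{align*}
Write $x(1+x)^{2k}-G(x)=\sum_lq_lx^l$. Then $q_0=q_1=0$. For
$2\le l<k$ we have $q_l\ge2k-5>0$, and for $l\ge k$ we have $q_l\ge0$
by \eqref{room}. So we may define $M$ as the direct sum of one copy of
$E$ shifted up by $1+k(2N-1)$ degrees and, for each $l$, of $q_l$
copies of $C$ shifted up by $1+l(2N-1)$ degrees. By \eqref{identity},
\begin{align*}
\Pi_A+\Pi_M&=1+t\bigl(3x^6+2x^9+x^k\Pi_E\bigr)
+t(1+x)^2\bigl(x(1+x)^{2k}-G(x)\bigr)\\
&=1+tx\bigl((1+x)^{2k+2}-1\bigr).
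\end{align*}
Lemma \ref{realise} now completes the proof.
\end{proof}

Doubling preserves both $m-n$ and the cohomology rank of $\Zs_K$, but
we see that it does not preserve the rational toral rank. Let $j(m)$
be the least integer such that $\trk_0\Zs_{L^j(K)}=m-n$ for all
complexes $K$ on $[m]$ and all $j\ge j(m)$. Corollary \ref{generic}
and Theorem \ref{exotic} give
$$m-7-\log_2m<j(m)\le4m$$
for all $m\ge25$ with $m\equiv1\pmod4$.

\end{document}
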